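\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Sharp norm control for matrices on graphs]
{Sharp norm control on inversion, functions and powers of matrices on simple graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matrices with polynomial off-diagonal decay on a graph of dimension $d$ form the Beurling algebras $\cB_{r,\alpha}$, where $s=\alpha-d(1-1/r)>0$. Shin and Sun bounded the norm of an inverse in these algebras by a polynomial. In this paper, we lower its degree in the algebra norm to the optimal value $1+d/s$, and we extend the estimate from the function $1/\lambda$ to functions of minimal smoothness. This gives a Wiener--L\'evy theorem together with its converse. On an infinite graph with normal counting measure, the functions that operate on Hermitian matrices in $\cB_{r,\alpha}$ are exactly those locally in the Besov space $B^{s+d}_{\infty,r}$ if $s>1$, and exactly those locally in $B^{1+d/s}_{\infty,\infty}$ if $s<1$ and $r<\infty$. The second statement fails for $r=\infty$. We also remove a factor $n$ from the estimate of Shin and Sun for $n$-th powers, and we show that the resulting estimate is sharp.
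\end{abstract}

\maketitle

\section{Introduction}

A linear system on a spatially distributed network is described by a matrix $A=(A(x,y))_{x,y\in V}$ indexed by the vertices of a connected simple graph $\cG=(V,E)$. When distant agents interact weakly, its entries decay with the geodesic distance $\rho(x,y)$. Solving or iterating the system leads to the inverse, to other functions and to powers of $A$, and one needs to know how much of the decay they retain.

We work on graphs whose balls of radius $R$ have $O((R+1)^d)$ vertices, and we measure decay in the Beurling algebras $\cB=\cB_{r,\alpha}(\cG)$ of \cite{shinsun,sun11}; see Section \ref{prelim.sec}. For $r=\infty$ this is the Jaffard algebra \cite{jaffard} of matrices with $|A(x,y)|\le C(1+\rho(x,y))^{-\alpha}$. Throughout the paper, $1\le r\le\infty$, $1/r+1/r'=1$, and
\begin{equation}\label{param}
s=\alpha-d/r'>0,\quad \beta=\alpha+d/r=s+d,\quad \sigma=\min(s,1),\quad \gamma=\beta/\sigma.
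\end{equation}
For $t\ge1$ we put
\[
\Lambda(t)=\begin{cases} t^{1/\sigma}&\text{if } s\ne1,\\ t(\ln(e+t))^{1/r'}&\text{if } s=1.\end{cases}
\]
The operator norm on $\ell^p=\ell^p(V)$ is denoted by $\|\cdot\|_p$.

\smallskip
An algebra of matrices admits {\em norm-controlled inversion} if the norm of $A^{-1}$ in the algebra is bounded in terms of the norm of $A$ in the algebra and the operator norm of $A^{-1}$. For graphs with normal counting measure, Shin and Sun \cite[Theorem 5.1]{shinsun} proved that
\begin{equation}\label{ss.inv}
\|A^{-1}\|_\cB\le C\kappa\,\Lambda(\kappa K)^\beta
\end{equation}
if $\|A\|_2\le1$, $\|A^{-1}\|_2\le\kappa$ and $\|A\|_\cB\le K$, where $K\ge1$. Polynomial estimates under invertibility on other (weighted) $\ell^p$ spaces are given in \cite{fangshin,fss}. Earlier, Gr\"ochenig and Klotz \cite{gk14}, building on \cite{baskakov}, had obtained the bound $C\kappa^{2\alpha+3+2/s}K^{1+1/s}$ for the Jaffard algebra on $\ZZ$. In Theorem \ref{inv.thm} of this paper, we prove that
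\begin{equation}\label{new.inv}
\|A^{-1}\|_\cB\le C\kappa\,\Lambda(\kappa)^\beta K^{1+d/s},
\end{equation}
without normality and with any $\ell^p$ in place of $\ell^2$. For $s>1$ the exponent of $K$ drops from $s+d$ in \eqref{ss.inv} to $(s+d)/s$; for $s<1$ the two bounds agree. The exponents of both $\kappa$ and $K$ in \eqref{new.inv} are optimal.

\smallskip
Since $A$ can be replaced by the Hermitian matrix $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$, inversion in $\ell^2$ concerns one particular function of a Hermitian matrix. Our main purpose is to find all functions for which such an estimate holds. We say that a continuous function $f$ on $\RR$ {\em operates} on $\cB$ if $f(A)\in\cB$ for every Hermitian $A\in\cB$. On absolutely convergent Fourier series, real analytic functions operate by the Wiener--L\'evy theorem, and no others do \cite{hkkr}. For localized matrices, decay of $f(A)$ is usually derived from polynomial approximation \cite{benzi} or from resolvent bounds and the Cauchy--Green formula \cite{dynkin}; see \cite{baskakov} and the recent paper \cite{merz}. With \eqref{ss.inv} as input, the latter method asks for more than $\gamma+1$ derivatives. In Theorem \ref{calc.thm}, we show that Hermitian matrices with $\|A\|_2\le1$ and $\|A\|_\cB\le K$ satisfy
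\begin{equation}\label{new.calc}
\|f(A)\|_\cB\le CK^{1+d/s}\times
\begin{cases}
\|f\|_{B^\gamma_{\infty,r}}&\text{if } s>1 \text{ or } s=r=1,\\
\|f\|_{B^\gamma_{\infty,\infty}}&\text{if } s<1 \text{ and } r<\infty,
\end{cases}
\end{equation}
where $B^\gamma_{\infty,q}$ are Besov spaces. That theorem also covers the other values of $r$ and $s$. It contains \eqref{new.inv} on $\ell^2$ and extends it to Moore--Penrose inverses. In Theorem \ref{conv.thm}, we prove the converse: every operating function belongs locally to the space in \eqref{new.calc}.

Two cases are absent from \eqref{new.calc}. For $s<1$ and $r=\infty$, we prove that all functions in $B^\gamma_{\infty,q}$ operate if and only if $q<\infty$, so the restriction on $r$ in \eqref{new.calc} is necessary. For $s=1$ and $r>1$, our necessary and sufficient conditions differ by a logarithmic factor. In these two cases we do not identify the exact class of operating functions.

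\smallskip
For powers of a matrix with $\|A\|_2\le1$ and $\|A\|_\cB\le K$, it is shown in \cite[Theorem 6.1]{shinsun} that $\|A^n\|_\cB\le Cn\Lambda(nK)^\beta$. For $s>1$, the lower bound given there is smaller by a factor $n$. In Theorem \ref{pow.thm}, we close this gap and prove the sharp estimate
\[
\|A^n\|_\cB\le C\Lambda(n)^\beta K^{1+d/s},\quad n\ge1.
\]

\smallskip
Like the proofs in \cite{shinsun,sjostrand}, ours use commutators with cut-off functions. We take cut-offs at all dyadic scales around a single vertex, in place of a covering of the graph at a single scale. For $s<1$ a direct argument loses a logarithm, which we recover from Hilbert--Schmidt bounds for the commutators and a square function estimate for spectral measures. The length $t^{1/\sigma}$ is known as the light cone of a free particle with long-range hopping \cite{tran}. Our lower bounds adapt the transfer through regions of doubling size in \cite{tran}, which is time-dependent, to a single matrix.

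\smallskip
The paper is organized as follows. Section \ref{prelim.sec} contains preliminaries, and Section \ref{comm.sec} the commutator estimates. We treat inversion in Section \ref{inv.sec}, general functions in Section \ref{calc.sec}, the converse in Section \ref{conv.sec}, and powers in Section \ref{pow.sec}.

\smallskip
Notation: $p'$ is the exponent conjugate to $p$, $\delta_x$ is the unit vector at $x$, $A^{\sf t}$ is the transpose of $A$, $[X,Y]=XY-YX$, and $\langle c,c'\rangle=\sum_uc(u)c'(u)$. Functions on $V$ are identified with diagonal matrices. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $d$, $r$, $\alpha$ and the constants in \eqref{growth} and, when it is assumed, \eqref{normal}.

\section{Preliminaries on graphs and Beurling algebras}\label{prelim.sec}

Let $\mu$ be the counting measure on $V$ and $B(x,R)=\{y:\rho(x,y)\le R\}$. We always assume that
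\begin{equation}\label{growth}
\mu(B(x,R))\le D_1(R+1)^d,\quad x\in V,\ R\ge0,
\end{equation}
for some $d\ge1$. The measure $\mu$ is {\em normal} if in addition
\begin{equation}\label{normal}
\mu(B(x,R))\ge D_2(R+1)^d,\quad x\in V,\ 0\le R\le{\rm diam}\,\cG,
\end{equation}
for some $D_2>0$. Normality will be used only for lower bounds.

For a matrix $A$, set $h_A(n)=\sup_{\rho(x,y)\ge n}|A(x,y)|$, with $\sup\emptyset=0$. The algebra $\cB=\cB_{r,\alpha}(\cG)$ consists of the matrices with
\[
\|A\|_\cB=\big\|\big(h_A(n)(n+1)^{\alpha+(d-1)/r}\big)_{n\ge0}\big\|_r<\infty.
\]
Let $\|A\|_\cS$ be the Schur norm, the supremum of the $\ell^1$ norms of all rows and columns. By \cite[Proposition 3.1]{shinsun},
\begin{equation}\label{algebra}
\|A\|_p\le\|A\|_\cS\lesssim\|A\|_\cB,\quad
\|AB\|_\cB\lesssim\|A\|_\cS\|B\|_\cB+\|A\|_\cB\|B\|_\cS.
\end{equation}
Since $h_A$ is nonincreasing, grouping terms dyadically gives
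\begin{equation}\label{dyadic}
\|A\|_\cB\approx h_A(0)+\big\|(2^{k\beta}h_A(2^k))_{k\ge0}\big\|_r\gtrsim\sup_{x,y}\rho(x,y)^\beta|A(x,y)|.
\end{equation}
We measure the tail of $A$ by
\[
\tau_k=\sum_{l\ge k}2^{ld}h_A(2^l),\quad k\ge0.
\]

\begin{prop}\label{tail.pr}
Let $A\in\cB$. Then $\|(2^{ks}\tau_k)_{k\ge0}\|_r\lesssim\|A\|_\cB$. Moreover, for $1\le p\le\infty$, the entries $A(u,v)$ with $\rho(u,v)\ge2^k$ in any one row or column have $\ell^p$ norm $\lesssim2^{-kd/p'}\tau_k$.
\end{prop}

\begin{proof}
We have $2^{ks}\tau_k=\sum_{l\ge k}2^{-(l-k)s}2^{l\beta}h_A(2^l)$, so the first claim follows from Young's inequality. The second holds for $p=1$ by \eqref{growth} and for $p=\infty$ by definition, hence for all $p$ by H\"older's inequality.
\end{proof}

We end this section with the configuration of balls used in our examples. Let $\cG$ be infinite. By K\"onig's lemma it contains a geodesic ray. Given positive integers $\ell_1,\dots,\ell_n$, choose successive vertices $y_k$ on the ray with $\rho(y_k,y_{k+1})=\ell_k+\ell_{k+1}$, and set
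\begin{equation}\label{chain}
F_k=B(y_k,\ell_k-1),\qquad Ue_k=\mu(F_k)^{-1/2}\one_{F_k},\quad 1\le k\le n.
\end{equation}
The balls are disjoint, so $U:{\mathbb C}^n\to\ell^2$ is an isometry. They avoid any given finite set if $y_1$ is far enough along the ray. We have $\mu(F_k)\approx\ell_k^d$ if $\mu$ is normal or if $\ell_k=1$.

\section{Commutator estimates}\label{comm.sec}

In this section, we prove a decay estimate for matrices whose commutators are expressed through those of $A$. It will be applied to inverses, resolvents and powers.

\begin{prop}\label{loc.pr}
Let $1\le p\le\infty$, $K,t\ge1$, $\|A\|_p\le1$ and $\|A\|_\cB\le K$, and set $N=K^{1/s}\Lambda(t)$. Let $\cF$ be a finite set of matrices $T$ with $\|T\|_p\le1$. Assume that for each $T\in\cF$ there are finitely many $T_\nu',T_\nu''\in\cF$ and scalars $c_\nu$ with $\sum_\nu|c_\nu|\le t$ such that
\begin{equation}\label{leibniz}
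[\chi,T]=\sum_\nu c_\nu T_\nu'[\chi,A]T_\nu''
\end{equation}
for all bounded functions $\chi$ on $V$. Put $U_x=\max_{T\in\cF}\|T\delta_x\|_p$ and $U_y'=\max_{T\in\cF}\|T^{\sf t}\delta_y\|_{p'}$. Then there is an integer $k_*$, depending only on $s$, such that every $T\in\cF$ satisfies
\begin{equation}\label{loc.eq1}
|T(y,x)|\lesssim U_xU_y'\big((N2^{-k})^{\beta+1}+t(N2^{-k})^d\tau_{k-k_*}\big)
\end{equation}
whenever $\rho(x,y)\ge2^k\ge2^{k_*}N$, and
\begin{equation}\label{loc.eq2}
\|T\|_\cB\lesssim N^\beta=\Lambda(t)^\beta K^{1+d/s}.
\end{equation}
\end{prop}

To prove Proposition \ref{loc.pr}, we introduce cut-offs around a vertex $x$. Let $P_0^x=I$, and for $k\ge1$ let
\[
P_k^x=\one_{\{\rho(x,\cdot)\ge2^k\}},\qquad \chi_k^x(u)=\min\big(1,(2^{-k}\rho(x,u)-1)_+\big).
\]
We omit the superscript when the center is $x$.

\begin{lem}\label{comm.lem}
Let $A,p,K,t,N$ be as in Proposition \ref{loc.pr}. If $k\ge2$ and $2^k\ge N$, then
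\[
t\|[\chi_k,A]\|_p+t\tau_{k-1}\lesssim(N2^{-k})^{\sigma/2}.
\]
\end{lem}

\begin{proof}
Since $tK\le N^s$, Proposition \ref{tail.pr} gives $t\tau_{k-1}\lesssim(N2^{-k})^s$. Put $L=K^{1/s}$, $\varepsilon=L2^{-k}\le1$ and $\phi=\lfloor\chi_k/\varepsilon\rfloor$. Then $\|[\chi_k-\varepsilon\phi,A]\|_p\le2\varepsilon$. As for side diagonals on a lattice (cf. \cite{gk10}), the entries of $A$ with $\phi(u)-\phi(v)=\pm1$ form the matrices
\[
A^\pm=\frac1{2\pi}\int_0^{2\pi}e^{\mp i\theta}e^{i\theta\phi}Ae^{-i\theta\phi}\,d\theta,
\]
so $\|A^\pm\|_p\le1$. They contribute $\varepsilon(A^+-A^-)$ to $[\varepsilon\phi,A]$.

If $|\phi(u)-\phi(v)|\ge2$, then $|\chi_k(u)-\chi_k(v)|>\varepsilon$. Hence $\rho(u,v)>L$ and $\varepsilon|\phi(u)-\phi(v)|\le2\min(1,2^{-k}\rho(u,v))$. The rest of $[\varepsilon\phi,A]$ therefore has Schur norm at most a constant times
\[
\sum_{2^{l+1}>L}2^{ld}h_A(2^l)\min(1,2^{l-k})
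\lesssim K\big\|\big(2^{-ls}\min(1,2^{l-k})\big)_{2^{l+1}>L}\big\|_{r'}.
\]
This is $\lesssim\varepsilon^\sigma$ if $s\ne1$, and $\lesssim\varepsilon(\ln(e+1/\varepsilon))^{1/r'}$ if $s=1$. Write $1/\varepsilon=\Lambda(t)R$, where $R=2^k/N\ge1$. We obtain $t\|[\chi_k,A]\|_p\lesssim R^{-\sigma}\ln(e+R)$ in both cases.
\end{proof}

\begin{lem}\label{split.lem}
Let $A\in\cB$, $1\le p\le\infty$, $k\ge2$ and $X=[\chi_k^x,A]$.
\begin{itemize}
\item[(i)] We have $X=XP_{k-1}+\chi_kA(I-P_{k-1})$, and $\|\chi_kA\delta_v\|_p\lesssim2^{-kd/p'}\tau_{k-1}$ if $\rho(x,v)<2^{k-1}$.
\item[(ii)] Let $\rho(x,y)\ge2^{k+2}$ and $c,c'\in\ell^1$. With $w=\|P^x_{k-1}c\|_p$ and $w'=\|P^y_{k-1}c'\|_{p'}$,
\[
|\langle Xc,c'\rangle|\lesssim\|X\|_pww'+\tau_{k-1}\big(w+2^{-kd/p'}\|c\|_1\big)\big(w'+2^{-kd/p}\|c'\|_1\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i). The function $\chi_k$ vanishes on $B(x,2^k)$. This gives the identity and, with Proposition \ref{tail.pr}, the estimate.

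(ii). We have $|X(u,v)|\le|A(u,v)|$. If $X(u,v)\ne0$, and if $\rho(x,v)<2^{k-1}$ or $\rho(y,u)<2^{k-1}$, then $\rho(u,v)\ge2^{k-1}$. Split $\sum_{u,v}c'(u)X(u,v)c(v)$ according to which of these two conditions hold. The part where neither holds is at most $\|X\|_pww'$. To the parts where only the first, only the second, or both hold, apply Proposition \ref{tail.pr} with exponents $p$, $p'$ and $\infty$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition \ref{loc.pr}]
Let $k_0\ge2$ be the least integer with $2^{k_0}\ge N$. Put $b=d/p'$, $\epsilon_k=(N2^{-k})^{\sigma/2}$, $w_k=\max_{T\in\cF}\|P_kT\delta_x\|_p$, and
\[
S_k=2^{k_0b}U_x+\sum_{k_0<j\le k}2^{jb}w_j,\quad k\ge k_0.
\]
Then $2^{jb}w_j\le S_k$ for $j\le k$, and $\|(I-P_k)T\delta_x\|_1\lesssim S_k$ by H\"older's inequality and \eqref{growth}. Observe that $P_{k+1}T\delta_x=P_{k+1}[\chi_k,T]\delta_x$. Hence \eqref{leibniz} and Lemmas \ref{comm.lem} and \ref{split.lem}(i) give
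\begin{equation}\label{rec}
2^{(k+1)b}w_{k+1}\lesssim\epsilon_k2^{(k-1)b}w_{k-1}+t\tau_{k-1}S_k,\quad k\ge k_0.
\end{equation}
In particular $S_{k+1}\le(1+C\epsilon_k)S_k$. As $\sum_{k\ge k_0}\epsilon_k\lesssim1$, we obtain
\begin{equation}\label{l1}
\|T\delta_x\|_1+2^{jb}w_j\lesssim\sup_kS_k\lesssim N^bU_x,\quad T\in\cF,\ j\ge0.
\end{equation}
Fix an integer $m\ge2(s+1)/\sigma$. Applying \eqref{rec} $m$ times and using \eqref{l1}, we get
\[
w_k\lesssim(N2^{-k})^bU_x(\epsilon_k^m+t\tau_{k-2m}),\quad k\ge k_0+2m.
\]
The transposed matrices satisfy the same hypotheses on $\ell^{p'}$, so the corresponding estimates hold for $T^{\sf t}\delta_y$.

Now let $k\ge k_0+2m+1$ and $\rho(x,y)\ge2^{k+2}$. Then
\[
T(y,x)=[\chi_k,T](y,x)=\sum_\nu c_\nu\big\langle[\chi_k,A]T_\nu''\delta_x,(T_\nu')^{\sf t}\delta_y\big\rangle,
\]
and Lemma \ref{split.lem}(ii) yields
\[
|T(y,x)|\lesssim U_xU_y'(N2^{-k})^d(\epsilon_k^m+t\tau_{k-2m-1}).
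\]
Replacing $k$ by $k-2$ proves \eqref{loc.eq1} with $k_*=2m+5$. Finally, the entries of $T$ and the numbers $U_x,U_y'$ are bounded by one. So \eqref{dyadic}, \eqref{loc.eq1} and Proposition \ref{tail.pr} give $\|T\|_\cB\lesssim N^\beta+tKN^d\le2N^\beta$.
\end{proof}

\section{Norm-controlled inversion}\label{inv.sec}

In this section, we prove \eqref{new.inv} and show that it is optimal.

\begin{thm}\label{inv.thm}
Let $\cG$ satisfy \eqref{growth}, and let $1\le p\le\infty$ and $\kappa,K\ge1$. If $A$ is invertible on $\ell^p$, with $\|A\|_p\le1$, $\|A^{-1}\|_p\le\kappa$ and $\|A\|_\cB\le K$, then
\begin{equation}\label{inv.eq}
\|A^{-1}\|_\cB\le C\kappa\,\Lambda(\kappa)^\beta K^{1+d/s}.
\end{equation}
\end{thm}

For $\alpha>1+d/r'$ and without normalization, the estimate reads
\[
\|A^{-1}\|_\cB\le C\|A^{-1}\|_p\big(\|A^{-1}\|_p\|A\|_\cB\big)^{\alpha+d/r}\Big(\frac{\|A\|_p}{\|A\|_\cB}\Big)^{(\alpha+d/r)(1-1/s)}.
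\]
The last factor is the gain over \cite[Theorem 5.1]{shinsun}. It is bounded by \eqref{algebra}, and it can be arbitrarily small.

The matrices in the next proposition provide most of our lower bounds.

\begin{prop}\label{ex.pr}
Let $\cG$ be infinite with normal counting measure, $K\ge1$ and $t\ge(\ln(eK))^2$. There exist a finite set $V'$, disjoint from any prescribed finite set, a real symmetric matrix $H$ supported in $V'\times V'$, and $x,y\in V'$ such that
\begin{gather*}
\|H\|_\cS\lesssim1,\qquad\|H\|_\cB\lesssim K,\qquad\|H\delta_x\|_2\lesssim1/t,\\
|(H-i/t)^{-1}(y,x)|\gtrsim t,\qquad\rho(x,y)\ge t^{1/\sigma}K^{1/s}.
\end{gather*}
If $s\ge1$ and $K=1$, then normality is not needed, and $H(u,v)=0$ for $\rho(u,v)>2$.
\end{prop}

Take $t=c\kappa$ and $A=c(H-i/t)$ with a small constant $c$. Then $A$ satisfies the hypotheses of Theorem \ref{inv.thm} with $p=2$, and $\|A^{-1}\|_\cB\gtrsim\kappa^{1+\gamma}K^{1+d/s}$ by \eqref{dyadic}. So for $s\ne1$ the bound \eqref{inv.eq} is attained up to a constant whenever $\kappa\ge C(\ln(eK))^2$. The logarithm at $s=1$ is shown to be necessary on $\ZZ^d$ in Example \ref{log.ex}.

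To prove Proposition \ref{ex.pr}, we need a lemma on Jacobi matrices.

\begin{lem}\label{jacobi.lem}
Let $n$ be even, $t>0$, and let $m_1,\dots,m_n>0$ satisfy $m_1,m_n\ge t$ and $\sum_km_k\le C_0t$. Let $J$ be the symmetric tridiagonal matrix with zero diagonal and $J(k,k+1)=J_k:=(m_km_{k+1})^{-1/2}$. Then $|(J-i/t)^{-1}(n,1)|\ge e^{-C_0^2/2}\,t$.
\end{lem}

\begin{proof}
The adjacency matrix of a path with an even number of vertices has an inverse with entries in $\{0,\pm1\}$, whose $(n,1)$ entry is $\pm1$. Hence $|J^{-1}(k,k')|\le\sqrt{m_km_{k'}}$, with equality at $(n,1)$. The eigenvalues $\lambda_k$ of $J$ thus satisfy $\sum_k\lambda_k^{-2}\le C_0^2t^2$. By Cramer's rule, $|(J-z)^{-1}(n,1)|=\prod_kJ_k/|\det(J-z)|$. Comparing $z=i/t$ with $z=0$, we get
\[
|(J-i/t)^{-1}(n,1)|=\sqrt{m_1m_n}\prod_k\big(1+(t\lambda_k)^{-2}\big)^{-1/2}\ge e^{-C_0^2/2}\,t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex.pr}]
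We use \eqref{chain} with $\ell_k=\min(2^{k-1},2^{n-k},2^l)$, and we set $H=UJU^*$, $x=y_1$ and $y=y_n$, where $J$ is as in Lemma \ref{jacobi.lem}. The numbers $l,n,m_k$ are chosen below, with $m_2\ge t/4$. Since $HU=UJ$, $Ue_1=\delta_x$ and $Ue_n=\delta_y$, the estimates for $H\delta_x$ and for the resolvent follow. The entries of $H$ on $F_k\times F_{k+1}$ have size $\approx J_k\ell_k^{-d}$ and join vertices at distance at most $6\ell_k$. Therefore
\[
\|H\|_\cS\lesssim\max_kJ_k,\qquad\|H\|_\cB\lesssim\sum_{j=0}^l2^{js}\max_{k:\,\ell_k=2^j}J_k,\qquad\rho(x,y)\ge\sum_k\ell_k.
\]

For $s\ge1$, take $2^l\le K^{1/s}<2^{l+1}$, $n=2\lceil t\rceil+2l\lesssim t$, and
\[
m_k=1+t/\min(k,n+1-k)^2.
\]
Then $\sum_km_k\lesssim t$, $J_k\le1$ and $\sum_k\ell_k\ge2^{l+1}t$, as required. If $K=1$, then all $\ell_k$ equal one.

For $s<1$, take $2^{l-1}\le(tK)^{1/s}<2^l$, $n=2l$, and
\[
m_k=t/\min(k,n+1-k,1+|k-l|)^2.
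\]
Then $\sum_km_k\lesssim t$, $\sum_k\ell_k\ge2^l$, and $J_k\lesssim(1+|k-l|)^2/t\lesssim l^2/t\lesssim1$. Moreover $\|H\|_\cB\lesssim t^{-1}\sum_{j\le l}2^{js}(1+l-j)^2\lesssim K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv.thm}]
The inverse is given by a matrix; for $p=\infty$ this holds because $A$ is the adjoint of $A^{\sf t}$ acting on $\ell^1$. The matrix $T=A^{-1}/\kappa$ satisfies $[\chi,T]=-\kappa T[\chi,A]T$. Apply \eqref{loc.eq2} with $\cF=\{T\}$ and $t=\kappa$.
\end{proof}

\section{Norm-controlled functional calculus}\label{calc.sec}

Fix a smooth function $\varphi_0$ supported in $[-2,2]$ and equal to one on $[-1,1]$, and put $\varphi(\omega)=\varphi_0(\omega)-\varphi_0(2\omega)$. For a bounded continuous function $f$ on $\RR$, define $f_j$ by $\hat f_0=\varphi_0\hat f$ and $\hat f_j=\varphi(2^{-j}\cdot)\hat f$, $j\ge1$. The Besov space $B^\gamma_{\infty,q}$, $1\le q\le\infty$, has the norm
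\[
\|f\|_{B^\gamma_{\infty,q}}=\big\|(2^{j\gamma}\|f_j\|_\infty)_{j\ge0}\big\|_q.
\]
For $q=\infty$ it is the H\"older--Zygmund class of order $\gamma$. In this section, we prove the main estimate of the paper.

\begin{thm}\label{calc.thm}
Let $\cG$ satisfy \eqref{growth}, let $K\ge1$, and let $A$ be Hermitian with $\|A\|_2\le1$ and $\|A\|_\cB\le K$. Then
\[
\|f(A)\|_\cB\le CK^{1+d/s}\times
\begin{cases}
\|f\|_{B^\gamma_{\infty,r}}&\text{if } s>1,\\[2pt]
\sum_{j\ge0}2^{j\gamma}(j+1)^{(d+1)/r'}\|f_j\|_\infty&\text{if } s=1,\\[2pt]
\|f\|_{B^\gamma_{\infty,q}}&\text{if } s<1,
\end{cases}
\]
where in the last case $\min(q,r)<\infty$, and $C$ may depend on $q$.
\end{thm}

The exponent of $K$ cannot be lowered, as one sees from Proposition \ref{ex.pr} with $t=(\ln(eK))^2$ and $f(\lambda)=(\lambda-i/t)^{-1}$. The next corollary shows that Theorem \ref{calc.thm} contains the inversion estimate on $\ell^2$.

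\begin{cor}
Let $A$ have closed range in $\ell^2$ and Moore--Penrose inverse $A^\dagger$. If $\|A\|_2\le1$, $\|A^\dagger\|_2\le\kappa$ and $\|A\|_\cB\le K$, where $\kappa,K\ge1$, then $\|A^\dagger\|_\cB\le C\kappa\Lambda(\kappa)^\beta K^{1+d/s}$.
\end{cor}

\begin{proof}
The Cartesian product of $\cG$ with an edge satisfies \eqref{growth} with constant $2D_1$. On it, $\tilde A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ has Beurling norm $\approx\|A\|_\cB$. Take a smooth $\phi$ with $\phi(0)=0$ and $\phi(\lambda)=1/\lambda$ for $|\lambda|\ge1$, and set $f=\kappa\phi(\kappa\,\cdot)$. Then $A^\dagger$ is a block of $f(\tilde A)$. All derivatives of $\phi$ are bounded, so $\|f_j\|_\infty\le C_m\kappa\min(1,\kappa2^{-j})^m$ for every $m$. With $q=1$, each norm of $f$ in Theorem \ref{calc.thm} is $\lesssim\sum_j\Lambda(2^j)^\beta\|f_j\|_\infty\lesssim\kappa\Lambda(\kappa)^\beta$.
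\end{proof}

In the rest of this section, $A$ is Hermitian, $\|\cdot\|=\|\cdot\|_2$, $z=\xi+i\eta$ and $G_z=(A-z)^{-1}$. By the spectral theorem,
\begin{equation}\label{planch}
\int_\RR\|\eta G_zc\|^2\,\frac{d\xi}{|\eta|}=\pi\|c\|^2,\quad c\in\ell^2,\ \eta\ne0.
\end{equation}

To prove Theorem \ref{calc.thm} for $s<1$, we use the norms
\[
S^x_{b,k}(c)=\sum_{j=0}^k2^{jb}\|P_j^xc\|,\qquad S^x_b(c)=\sup_kS^x_{b,k}(c),\quad b>0.
\]
Note that $\|(I-P^x_k)c\|_1\lesssim S^x_{d/2,k}(c)$. For $s<1$ we also put
\[
a_k=\sum_{l\ge0}2^{-|k-l|\min(s,(1-s)/2)}\,2^{l\beta}h_A(2^l).
\]
Since $\|[\chi_k,A]\|_\cS\lesssim\sum_l2^{ld}h_A(2^l)\min(1,2^{l-k})$, we have
\begin{equation}\label{ak}
\|[\chi_k,A]\|+\tau_{k-1}\lesssim2^{-ks}a_k,\qquad\|(a_k)\|_r\lesssim\|A\|_\cB.
\end{equation}
The following lemma says that a column of the resolvent cannot spread over the largest possible distance $|\eta|^{-1/s}$ at many scales $\eta$.

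\begin{lem}\label{key.lem}
Let $s<1$, let $A$ be Hermitian with $\|A\|_\cB\le1$, and set
\[
I_j(x)=2^{-j\gamma}\sum_{\eta=\pm2^{-j}}\int_\RR S^x_{d/2}(G_z\delta_x)^2\,d\xi,\quad j\ge0.
\]
Then $\sup_x\|(I_j(x))_{j\ge0}\|_p\le C_p$ for every $p>1$. If $r<\infty$, this also holds for $p=1$.
\end{lem}

\begin{proof}
Replacing $A$ by $-A$ exchanges the two signs, so let $\eta=2^{-j}$. Fix $x$, let $\nu$ be the spectral measure of $A$ at $\delta_x$, and put
\[
g_z=\eta G_z\delta_x,\qquad m(z)=\|g_z\|^2=\int\frac{\eta^2\,d\nu(\lambda)}{|\lambda-z|^2},\qquad t_k=\eta2^{ks}.
\]
The function $m$ takes values in $(0,1]$ and is nondecreasing in $\eta$. Let $b=(s+d)/4$, so that $s<2b<d$, and define
\[
Z_j^2=\eta^{2b/s}\int_\RR S_b(g_z)^2\,\frac{d\xi}\eta.
\]

\smallskip
{\em Step 1: reduction to $Z_j$.} For $k\ge2$ we have $\chi_kg_z=-G_z[\chi_k,A]g_z$. By Lemma \ref{split.lem}(i),
\begin{equation}\label{key.rec}
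\|P_{k+1}g_z\|\le\|G_z[\chi_k,A]\|\,\|P_{k-1}g_z\|+\|G_z\chi_kA(I-P_{k-1})g_z\|.
\end{equation}
That lemma, \eqref{ak} and $\|G_z\|\le1/\eta$ then give $S_{d/2,k+1}(g_z)\le(1+C/t_k)S_{d/2,k}(g_z)$. Hence $S_{d/2}(g_z)\lesssim S_{d/2,k_1}(g_z)$, where $k_1\ge2$ is the least integer with $t_{k_1}\ge1$. Since $2^{k_1}\lesssim\eta^{-1/s}$, it follows that
\[
\eta^{d/s}S_{d/2}(g_z)^2\lesssim\min\big(m(z),\ \eta^{2b/s}S_b(g_z)^2\big).
\]
So the term $\eta=2^{-j}$ of $I_j(x)$ is $\lesssim Z_j^2$. Also $Z_j^2\lesssim2^{jd/s}$, by \eqref{planch} and $S_b\le S_{d/2}$.

\smallskip
{\em Step 2: a smaller radius for most $\xi$.} Let $W_k(v)=(2^k/(1+\rho(x,v)))^b$ if $\rho(x,v)<2^{k-1}$, and $W_k(v)=0$ otherwise. Then $(I-P_{k-1})g_z=W_kc$ for a vector $c$ with $\|c\|\lesssim2^{-kb}S_{b,k}(g_z)$. Thus \eqref{key.rec} implies
\begin{equation}\label{key.rec2}
S_{b,k+1}(g_z)\le(1+C\epsilon_k(z))S_{b,k}(g_z),
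\end{equation}
where $\epsilon_k(z)=\|G_z[\chi_k,A]\|+\|G_z\chi_kAW_k\|$.

Fix a finite $Q\ge2d/(1-s)$, with $Q\ge r$ if $r<\infty$. Applying \eqref{planch} to the columns of a Hilbert--Schmidt matrix $X$, we get
\begin{equation}\label{hs}
\int_\RR\|\eta G_zX\|^Q\,\frac{d\xi}\eta\le\pi\|X\|^{Q-2}\|X\|_{\rm HS}^2.
\end{equation}
Let $X_l$ be the part of $[\chi_k,A]$ with $2^l\le\rho(u,v)<2^{l+1}$. Its entries are $\lesssim h_A(2^l)\min(1,2^{l-k})$. At most $C2^{(k+l)d}$ of them are nonzero, as $u$ or $v$ must lie in $B(x,2^{k+1})$. Bounding $\|X_l\|$ by the Schur norm, we find
\[
\|X_l\|^{1-2/Q}\|X_l\|_{\rm HS}^{2/Q}\lesssim2^{(k-l)d/Q}\,2^{ld}h_A(2^l)\min(1,2^{l-k}).
\]
The sum over $l$ is $\lesssim2^{-ks}a_k$, because $d/Q\le(1-s)/2$. By Lemma \ref{split.lem}(i) and $2b<d$, we also have
\[
\|\chi_kAW_k\|_{\rm HS}^2\lesssim2^{-kd}\tau_{k-1}^2\sum_vW_k(v)^2\lesssim\tau_{k-1}^2.
\]
Therefore $t_k\epsilon_k(z)\lesssim1$, and \eqref{hs} and Minkowski's inequality give $\int(t_k\epsilon_k(z))^Q\,d\xi/\eta\lesssim a_k^Q$. Define
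\[
e(z)=\sum_{k\ge2}(t_k\epsilon_k(z))^Q\min(t_k,1/t_k),\qquad E_j=\int_\RR e(z)\,\frac{d\xi}\eta.
\]
Then $e(z)\lesssim1$ and $E_j\lesssim\sum_ka_k^Q2^{-|ks-j|}$. Consequently
\begin{equation}\label{Ej}
\sup_jE_j\lesssim1,\qquad\text{and}\quad\sum_jE_j\lesssim1\ \text{ if } r<\infty.
\end{equation}
Let $k(z)\ge2$ be the least integer with $t_{k(z)}\ge e(z)^{1/(2Q)}$. Since $Q\ge2$, we have $\epsilon_k(z)\le e(z)^{1/Q}(t_k^{-1/2}+t_k^{-3/2})$, and so $\sum_{k\ge k(z)}\epsilon_k(z)\lesssim1$. By \eqref{key.rec2},
\begin{equation}\label{radius}
S_b(g_z)\lesssim S_{b,k(z)}(g_z),\qquad\eta^{2b/s}2^{2bk(z)}\lesssim\eta^{2b/s}+e(z)^\theta,
\end{equation}
for any $0<\theta\le\min(1/2,b/(Qs))$. Fix such a $\theta$ and put $p=1/(1-\theta)\in(1,2]$.

\smallskip
{\em Step 3: comparison with a coarser scale.} Let $j\ge n$, where $n$ is a positive integer to be chosen, and let $z'=\xi+i2^n\eta$. Write $g_z=cg_{z'}+w$ with $c$ a scalar and $w$ orthogonal to $g_{z'}$, and set $v(z)=\|w\|^2\le m(z)$. Then $|c|\le1$, since $m(z)\le m(z')$. By \eqref{radius},
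\[
S_b(g_z)\lesssim S_b(g_{z'})+2^{bk(z)}v(z)^{1/2},
\]
with a constant independent of $n$. Integrating, we obtain
\[
Z_j\le C2^{-n(b/s-1/2)}Z_{j-n}+CY_j,\qquad Y_j^2=\int_\RR\big(\eta^{2b/s}+e(z)^\theta\big)v(z)\,\frac{d\xi}\eta.
\]
As $2b>s$, we can fix $n$ so that
\begin{equation}\label{Zj}
Z_j\le\tfrac12Z_{j-n}+CY_j,\quad j\ge n.
\end{equation}
By \eqref{planch} and H\"older's inequality,
\begin{equation}\label{Yj}
Y_j^2\le\pi2^{-2bj/s}+E_j^\theta M_j^{1-\theta},\qquad M_j=\int_\RR v(z)^p\,\frac{d\xi}\eta.
\end{equation}

\smallskip
{\em Step 4: $\sum_{j\ge n}M_j\le C_p$.} The number $m(z')v(z)$ is the Gram determinant of $g_z$ and $g_{z'}$. Lagrange's identity in $L^2(\nu)$ gives
\[
m(z')v(z)=\frac12\iint\frac{4^n\eta^4|z-z'|^2(\lambda-\lambda')^2\,d\nu(\lambda)\,d\nu(\lambda')}{|(\lambda-z)(\lambda'-z)(\lambda-z')(\lambda'-z')|^2}.
\]
We have $v(z)^p\le m(z)^{p-2}m(z')v(z)$ and $|\lambda-z'|\ge|\lambda-z|$. By symmetry in $\lambda$ and $\lambda'$,
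\[
v(z)^p\lesssim m(z)^{p-2}\iint_{|\lambda-z|\le|\lambda'-z|}\frac{\eta^6(\lambda-\lambda')^2}{|\lambda-z|^4|\lambda'-z|^4}\,d\nu(\lambda)\,d\nu(\lambda').
\]
Put $\zeta=\lambda+i\eta$ and $m_j(\lambda)=m(\lambda+i2^{-j})$. In the region of integration, $|\lambda'-\zeta|\le2|\lambda'-z|$. For real $u$ we have $|u-z|\le2|u-\zeta||\lambda-z|/\eta$, and hence $m(z)^{p-2}\le4\eta^{-2}|\lambda-z|^2m_j(\lambda)^{p-2}$. Inserting these bounds and using $\int\eta|\lambda-z|^{-2}d\xi=\pi$, we get
\[
M_j\lesssim\int m_j(\lambda)^{p-2}\int\frac{\eta^2(\lambda-\lambda')^2}{|\lambda'-\zeta|^4}\,d\nu(\lambda')\,d\nu(\lambda).
\]
The inner integral is at most $\frac43(m_j(\lambda)-m_{j+1}(\lambda))$, because
\[
\frac{\eta^2}{u^2+\eta^2}-\frac{\eta^2/4}{u^2+\eta^2/4}\ge\frac34\,\frac{\eta^2u^2}{(u^2+\eta^2)^2}.
\]
Since $\sum_jm_j^{p-2}(m_j-m_{j+1})\le\int_0^1u^{p-2}du$, Step 4 is proved.

\smallskip
By \eqref{Ej}, \eqref{Yj} and Step 4, the sequence $(Y_j^2)$ has bounded $\ell^p$ norm. If $r<\infty$, it has bounded $\ell^1$ norm by H\"older's inequality. By \eqref{Zj}, and the bound on $Z_0,\dots,Z_{n-1}$ from Step 1, the same holds for $(Z_j^2)$. As $p$ can be arbitrarily close to one, the proof is complete.
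\end{proof}

\begin{proof}[Proof of Theorem \ref{calc.thm}]
We may assume that the norm of $f$ is finite, so $f=\sum_jf_j$ uniformly. Each $f_j$ is entire of exponential type $2^{j+1}$, hence $|f_j(z)|\le e^2\|f_j\|_\infty$ for $|\eta|\le2^{-j}$. Cauchy's formula on long rectangles gives
\begin{equation}\label{cauchy}
|f_j(A)(y,x)|\lesssim\|f_j\|_\infty\sum_{\eta=\pm2^{-j}}\int_\RR|G_z(y,x)|\,d\xi.
\end{equation}
We also note that $[\chi,G_z]=-G_z[\chi,A]G_z$ and $G_z^{\sf t}\delta_y=\overline{G_{\bar z}\delta_y}$.

Let $s\ge1$ and $N_j=K^{1/s}\Lambda(2^j)$. For $|\eta|=2^{-j}$, Proposition \ref{loc.pr} applies with $\cF=\{2^{-j}G_z\}$ and $t=2^j$, and $\int U_xU_y'\,d\xi\le\pi2^{-j}$ by \eqref{planch}. If $2^k\ge2^{k_*}N_j$, we insert \eqref{loc.eq1} in \eqref{cauchy}. Otherwise we use $|f_j(A)(y,x)|\le\|f_j\|_\infty$. This yields
\begin{align*}
2^{k\beta}h_{f(A)}(2^k)\lesssim{}&\sum_jN_j^\beta\|f_j\|_\infty\min\big((2^k/N_j)^\beta,N_j/2^k\big)\\
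&+2^{ks}\tau_{(k-k_*)_+}\sum_j2^jN_j^d\|f_j\|_\infty.
\end{align*}
Since $N_{j+1}\ge2N_j$, the minimum has bounded sums over $j$ and over $k$. By the Schur test and Proposition \ref{tail.pr},
\[
\|f(A)\|_\cB\lesssim\|f\|_\infty+\big\|(N_j^\beta\|f_j\|_\infty)_{j\ge0}\big\|_r+K\sum_j2^jN_j^d\|f_j\|_\infty.
\]
This proves the theorem for $s>1$, where $N_j=K^{1/s}2^j$ and $\beta>d+1$, and for $s=1$, where $K2^j\le N_j$.

Let $s<1$. We may assume that $K=2^n$. The function $g=f(K\cdot)$ satisfies $g_j=f_{j-n}(K\cdot)$ for $j>n$ and $\|g_j\|_\infty\lesssim\|f\|_\infty$ for $j\le n$. So its Besov norm is at most $CK^\gamma$ times that of $f$. As $f(A)=g(A/K)$ and $\gamma=1+d/s$, it suffices to treat $K=1$. For $k\ge2$ and $\rho(x,y)\ge2^{k+2}$, Lemma \ref{split.lem}(ii) and \eqref{ak} give
\[
|G_z(y,x)|=\big|\langle[\chi_k,A]G_z\delta_x,G_z^{\sf t}\delta_y\rangle\big|\lesssim2^{-k\beta}a_kS^x_{d/2}(G_z\delta_x)S^y_{d/2}(G_{\bar z}\delta_y).
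\]
By \eqref{cauchy} and Lemma \ref{key.lem} with $p=q'$,
\[
2^{k\beta}|f(A)(y,x)|\lesssim a_k\sum_j2^{j\gamma}\|f_j\|_\infty\big(I_j(x)+I_j(y)\big)\le C_qa_k\|f\|_{B^\gamma_{\infty,q}}.
\]
All entries of $f(A)$ are bounded by $\|f\|_\infty$, so \eqref{dyadic} and \eqref{ak} finish the proof.
\end{proof}

\section{Functions that operate on Beurling algebras}\label{conv.sec}

In this section, we show that the smoothness in Theorem \ref{calc.thm} is necessary. We say that $f$ is {\em locally} in a space if $\phi f$ belongs to it for all $\phi\in C_c^\infty(\RR)$.

\begin{thm}\label{conv.thm}
Let $\cG$ be an infinite graph satisfying \eqref{growth}, with normal counting measure if $s<1$. Let $f$ be continuous on $\RR$.
\begin{itemize}
\item[(i)] If $s>1$ or $s=r=1$, then $f$ operates on $\cB$ if and only if it is locally in $B^\gamma_{\infty,r}$. This condition is also necessary if $s=1<r$.
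\item[(ii)] If $s<1$ and $r<\infty$, then $f$ operates on $\cB$ if and only if it is locally in $B^\gamma_{\infty,\infty}$.
\item[(iii)] If $s<1$ and $r=\infty$, then it is sufficient that $f$ be locally in $B^\gamma_{\infty,q}$ for some $q<\infty$. It is necessary, but not sufficient, that $f$ be locally in $B^\gamma_{\infty,\infty}$.
\end{itemize}
\end{thm}

For instance, if $\alpha>d+1$ is not an integer, then the functions that preserve the decay $(1+\rho(x,y))^{-\alpha}$ of Hermitian matrices are exactly those locally of class $C^\alpha$.

To prove Theorem \ref{conv.thm}, we show that the matrices of Proposition \ref{ex.pr} detect each dyadic piece of $f$.

\begin{lem}\label{detect.lem}
Let $H,x,y,t$ be as in Proposition \ref{ex.pr}.
\begin{itemize}
\item[(i)] There is a real $u_0$ with $|u_0|\lesssim1$ and $|e^{iu_0tH}(y,x)|\gtrsim1$.
\item[(ii)] For every compactly supported continuous $f$ and every $j\ge1$, there are real $\lambda,\theta$ with $|\theta|\lesssim t2^{-j}$ and $|f(\lambda+\theta H)(y,x)|\gtrsim\|f_j\|_\infty$.
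\end{itemize}
\end{lem}

\begin{proof}
Put $\psi(u)=e^{iutH}(y,x)$. Then $|\psi|\le1$, $|\psi'|\le t\|H\delta_x\|_2\lesssim1$, and
\[
(H-i/t)^{-1}(y,x)=it\int_0^\infty e^{-u}\psi(-u)\,du.
\]
The left side has modulus $\gtrsim t$, which proves (i). By the bound on $\psi'$, there is a constant $\delta>0$ such that $|\psi(u_0u)|\gtrsim1$ for $|u-1|\le\delta$.

Write $\varphi$ as a fixed finite sum of smooth functions $\varphi^{(\nu)}$ supported in $\{\omega:|\omega/\omega_\nu-1|\le\delta\}$, where $1/2\le|\omega_\nu|\le2$. Put $\theta_\nu=u_0t2^{-j}/\omega_\nu$ and $g_\nu(\lambda)=f(\lambda+\theta_\nu H)(y,x)$. This is a finite linear combination of translates of $f$, and $\hat g_\nu(\omega)=\psi(u_02^{-j}\omega/\omega_\nu)\hat f(\omega)$. Therefore
\[
\hat f_j=\sum_\nu\Psi_\nu(2^{-j}\cdot)\,\hat g_\nu,\qquad\Psi_\nu(\omega)=\frac{\varphi^{(\nu)}(\omega)}{\psi(u_0\omega/\omega_\nu)}.
\]
The functions $\Psi_\nu$ have bounded supports and bounded $C^1$ norms, so their inverse Fourier transforms have bounded $L^1$ norms. Hence $\|f_j\|_\infty\lesssim\max_\nu\|g_\nu\|_\infty$, which is (ii).
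\end{proof}

For the negative statement in Theorem \ref{conv.thm}(iii), we need matrices whose resolvents spread at many scales.

\begin{lem}\label{tree.lem}
Let $s<1$ and $r=\infty$. There is a constant $C_1$ with the following property. For every $L>0$ there exist a finite real symmetric matrix $M$ with $\|M\|_2<1$, positive integers $\ell_1=1,\ell_2,\dots$ attached to its indices with
\begin{equation}\label{tree.eq}
|M(k,k')|\le C_1(\ell_k\ell_{k'})^{d/2}(\ell_k+\ell_{k+1}+\dots+\ell_{k'})^{-\alpha},\quad k<k',
\end{equation}
and finitely many indices $k_\nu$ and real numbers $\lambda_\nu$, such that
\[
t_\nu=\ell_{k_\nu}^s,\qquad z_\nu=\lambda_\nu+i/t_\nu,\qquad w_\nu=t_\nu^{-1}(M-z_\nu)^{-1}(k_\nu,1)
\]
satisfy $t_{\nu+1}\ge2t_\nu$ and $\sum_\nu|w_\nu|^2\ge L$.
\end{lem}

\begin{proof}
We start from the zero matrix of size one and an empty list of pairs $(k_\nu,\lambda_\nu)$. It suffices to enlarge any given configuration so that $\sum|w_\nu|^2$ increases by a fixed constant.

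Take a real orthonormal eigenbasis of $M$, and treat its vectors in turn. For an eigenvector $\phi$ with eigenvalue $\lambda$, choose a large even $n$ and put $t=2^{ns}$. Let $J$ be as in Lemma \ref{jacobi.lem} with $m_k=t/\min(k,n+1-k)^2$. Append $n-1$ new indices, with unit vectors $e_2',\dots,e_n'$ and attached integers $2^2,\dots,2^n$. Let the new matrix $M'$ act as $\lambda+J$ in the basis $\phi,e_2',\dots,e_n'$, and add to the list the pair formed by the index of $e_n'$ and $\lambda$. These subspaces are orthogonal and span the enlarged space, so $M'$ is well defined. Its block on the old indices is $M$.

By Lemma \ref{jacobi.lem}, the pair belonging to $\phi$ has $|w_\nu|\gtrsim|\phi(1)|$. Since $\sum_\phi|\phi(1)|^2=1$, the new pairs contribute at least a constant $c>0$. As $\|J\|_2\lesssim n^22^{-ns}$, we can make $M'$ arbitrarily close to the direct sum of $M$ and a diagonal matrix of eigenvalues of $M$. So for large enough choices of $n$, we have $\|M'\|_2<1$ and $t_{\nu+1}\ge2t_\nu$, and the old pairs lose at most $c/2$.

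It remains to check \eqref{tree.eq}. For $e_k',e_{k+1}'$ it holds because $J_k\lesssim(n+1-k)^22^{-ns}\lesssim2^{-ks}$ and $\alpha=d+s$. An entry between an old index and $e_2'$ is at most $J_1\le2/t$ in modulus, while the right side of \eqref{tree.eq} is determined before $n$ is chosen. All other new off-diagonal entries vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv.thm}]
Sufficiency follows from Theorem \ref{calc.thm} after a cut-off and a dilation. In particular every $\phi\in C_c^\infty(\RR)$ operates. As $\cB$ is an algebra, $\phi f$ operates whenever $f$ does. To prove necessity we may thus assume that $f$ operates and has compact support.

Let $j\ge1$ with $f_j\ne0$, and let $1\le t_j\le2^j$. Proposition \ref{ex.pr}, with $K=1$ and $t=t_j$, gives $H_j,x_j,y_j$ and a finite set $V_j$, and we take these sets disjoint. Lemma \ref{detect.lem}(ii) gives $\lambda_j,\theta_j$. The numbers $\lambda_j$ are bounded, since $\|\theta_jH_j\|_2\lesssim1$ and $f$ has compact support. For any set of such $j$, the Hermitian matrix $A=\sum_j(\lambda_j\one_{V_j}+\theta_jH_j)$ satisfies
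\begin{equation}\label{block}
|f(A)(y_j,x_j)|\gtrsim\|f_j\|_\infty,\qquad\rho(x_j,y_j)\ge t_j^{1/\sigma}.
\end{equation}

If $s\ge1$, use all such $j$, with $t_j=2^j$. Then $A$ is bounded and banded, so $A\in\cB$. By \eqref{block}, $h_{f(A)}(2^j)\gtrsim\|f_j\|_\infty$. Since $f(A)\in\cB$, we conclude from \eqref{dyadic} that $f\in B^\gamma_{\infty,r}$.

If $s<1$, suppose that $f\notin B^\gamma_{\infty,\infty}$. Choose $1\le j_1<j_2<\cdots$ with $2^{j_n\gamma}\|f_{j_n}\|_\infty\ge4^{n\gamma}$, and use only these $j$, with $t_{j_n}=2^{j_n-n}$. Then $|\theta_{j_n}|\lesssim2^{-n}$, so $A\in\cB$. But \eqref{dyadic} and \eqref{block} give $\|f(A)\|_\cB\gtrsim2^{n\gamma}$ for all $n$, a contradiction.

Finally, let $s<1$ and $r=\infty$. We show that some function in $B^\gamma_{\infty,\infty}$ does not operate. Take the data of Lemma \ref{tree.lem}, signs $\varepsilon_\nu=\pm1$, and unimodular numbers $\zeta_\nu$ with $\zeta_\nu w_\nu^2=|w_\nu|^2$. Set
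\[
g(\lambda)=\sum_\nu\frac{\varepsilon_\nu\zeta_\nu t_\nu^{-\gamma-1}}{\lambda-z_\nu},\qquad
\tilde M=\begin{pmatrix}M&R^{-\alpha}X\\R^{-\alpha}X&M\end{pmatrix},
\]
where $R$ is a large integer, and $X$ is diagonal with entry $\varepsilon_\nu\ell_{k_\nu}^d$ at $k_\nu$ and zeros elsewhere. For an integer $m>\gamma$ we have $\|g_j\|_\infty\lesssim\sum_\nu t_\nu^{-\gamma}\min(1,t_\nu2^{-j})^m\lesssim2^{-j\gamma}$. Thus $\|g\|_{B^\gamma_{\infty,\infty}}\lesssim1$.

Place two copies of the configuration \eqref{chain} on the ray, starting at vertices $x$ and $y$ with $\rho(x,y)=R$. Let $F_k$ denote all their balls and $U$ the combined isometry. With $\tilde M_0$ the off-diagonal part of $\tilde M$, define
\[
A=U\tilde M_0U^*+\sum_k\tilde M(k,k)\one_{F_k}.
\]
Then $A$ is Hermitian and $AU=U\tilde M$. For large $R$, the entries of $A$ between the two copies are $\lesssim R^{-\alpha}$ and join vertices at distance at most $2R$. Together with \eqref{tree.eq} this gives $\|A\|_\cB\lesssim1$. By the resolvent identity,
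\[
\lim_{R\to\infty}R^\alpha g(A)(y,x)=-\sum_{\nu,\nu'}\varepsilon_\nu\varepsilon_{\nu'}\zeta_\nu t_\nu^{-\gamma-1}t_{\nu'}^{d/s}\big((M-z_\nu)^{-1}(k_{\nu'},1)\big)^2.
\]
Since $\gamma=1+d/s$, the average of the right side over all signs is $-\sum_\nu|w_\nu|^2$. So $\rho(x,y)^\alpha|g(A)(y,x)|\ge L/2$ for some signs and some $R$.

Do this for $L=1,2,\dots$ on disjoint finite sets, and let $A$ now be the direct sum. It belongs to $\cB$ because $r=\infty$. The functionals $g\mapsto\rho(x,y)^\alpha g(A)(y,x)$, $x,y\in V$, are bounded on $B^\gamma_{\infty,\infty}$, but not uniformly. By the Banach--Steinhaus theorem, $g(A)\notin\cB$ for some $g\in B^\gamma_{\infty,\infty}$.
\end{proof}

\section{Norm-controlled powers}\label{pow.sec}

In this section, we determine the growth of powers of a contraction.

\begin{thm}\label{pow.thm}
Let $\cG$ satisfy \eqref{growth}, and let $1\le p\le\infty$ and $K\ge1$. If $\|A\|_p\le1$ and $\|A\|_\cB\le K$, then
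\begin{equation}\label{pow.eq}
\|A^n\|_\cB\le C\Lambda(n)^\beta K^{1+d/s},\quad n\ge1.
\end{equation}
\end{thm}

The transition matrix of a time-homogeneous Markov chain $(X_n)$ on $V$ is a contraction on $\ell^1$. If it lies in $\cB_{\infty,\alpha}$ with $\alpha>d+1$, then \eqref{pow.eq} gives
\[
\Pr(X_n=y\mid X_0=x)\le C\big(n/\rho(x,y)\big)^\alpha,\quad x\ne y,
\]
with $C$ depending on the chain. The corresponding bound in \cite[Corollary 6.2]{shinsun} has $n^{\alpha+1}$ in place of $n^\alpha$.

For $s\ne1$, unitary matrices attain \eqref{pow.eq} up to a constant on every infinite graph with normal counting measure. Indeed, let $n\ge(\ln(eK))^2$, take $H$ and $u_0$ from Proposition \ref{ex.pr} and Lemma \ref{detect.lem} with $t=n$, and set $A=e^{iu_0H}$. By \eqref{algebra} and induction, $\|H^k\|_\cB\le C^kK$, so $\|A\|_\cB\lesssim K$. On the other hand $|A^n(y,x)|\gtrsim1$, and therefore $\|A^n\|_\cB\gtrsim n^\gamma K^{1+d/s}$.

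For $s=1$, the next example shows that the logarithmic factors in \eqref{inv.eq} and \eqref{pow.eq} cannot be reduced.

\begin{ex}\label{log.ex}{\rm
Let $\cG$ be the lattice $\ZZ^d$ and $s=1$. For large $n$, choose $W=2^l$ with $W^{2d+2}\le n<(2W)^{2d+2}$. Let $R\approx\Lambda(n)$ be the largest multiple of $W$ not exceeding $nl^{1/r'}/4$. Put
\[
\Omega=\{1,\dots,R\}\times\{1,\dots,W\}^{d-1},
\]
$x=(0,1,\dots,1)$ and $y=(R+1,1,\dots,1)$.

For $1\le j\le l$, partition $\Omega$ into cubes of side $2^j$. Let $\Phi_j(u,v)=W^{1-d}2^{-j(d+1)}$ if the cube of $v$ immediately follows the cube of $u$ in the first coordinate direction. Let $\Phi_j(x,v)=\Phi_j(u,y)=W^{1-d}2^{-j}$ for $v$ in the first and $u$ in the last layer of cubes, and let $\Phi_j=0$ otherwise. Each $\Phi_j$ is a unit flow from $x$ to $y$, and so is $\Phi=l^{-1}\sum_j\Phi_j$. The flow $\Phi$ through any vertex of $\Omega$ is at most $W^{1-d}/l$.

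Set $w=W^{1-d}l^{-1/r'}$ on $\Omega$ and $w(x)=w(y)=n$. Consider the Markov chain on $\Omega\cup\{x,y\}$ that jumps from $u$ to $v$ with probability $\Phi(u,v)/w(u)$, is killed at $y$ with probability $1/n$, and otherwise stays where it is. Its transition matrix $P$ has column sums at most one, and $Pw=w-\delta_x$. By the Schur test with the vector $w^{1/2}$, the matrix $A=w^{-1/2}Pw^{1/2}$, extended by zero, has $\|A\|_2\le1$.

The off-diagonal entries of $A$ within $\Omega$ are $\lesssim l^{-1/r}\rho(u,v)^{-d-1}$. Those involving $x$ or $y$ are at most $n^{-1/2}\le W^{-d-1}$. All of them vanish at distances above $(d+1)W$. Hence $\|A\|_\cB\lesssim1$ by \eqref{dyadic}.

Start the chain at $x$. Since $\sum_kP^k\delta_x\le w$, the expected time spent in $\Omega$ is at most $Rl^{-1/r'}\le n/4$. With probability $\gtrsim1$, the chain therefore leaves $x$ within $n/2$ steps, crosses $\Omega$ within another $n/2$ steps, and remains at $y$ until time $2n$. So $A^k(y,x)=P^k(y,x)\gtrsim1$ for $n\le k\le2n$, and $\|A^n\|_\cB\gtrsim\Lambda(n)^\beta$. By the Neumann series, $A'=(1+1/n)I-A$ satisfies $\|(A')^{-1}\|_2\le n$ and $\|(A')^{-1}\|_\cB\gtrsim n\Lambda(n)^\beta$.
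}\end{ex}

\begin{proof}[Proof of Theorem \ref{pow.thm}]
For $0\le k\le n$ we have
\[
[\chi,A^k]=\sum_{j=0}^{k-1}A^j[\chi,A]A^{k-1-j}.
\]
Thus Proposition \ref{loc.pr} applies with $\cF=\{I,A,\dots,A^n\}$ and $t=n$, and \eqref{pow.eq} follows from \eqref{loc.eq2}.
\end{proof}

\end{document}
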